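\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\deq}{\coloneqq}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sharp condition number dependence of deterministic\\ midpoint methods for Langevin sampling}
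\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithms, the cost of sampling with deterministic midpoint discretizations of Langevin dynamics. The target is $\pi\propto\e^{-V}$ on $\R^d$, with $\alpha I\preceq\nabla^2V\preceq\beta I$ and $\kappa\deq\beta/\alpha$, and the goal is $\sqrt\alpha\,W_2\le\varepsilon$. Underdamped exponential midpoint and the UBU splitting need $\widetilde\Theta(\kappa d^{1/4}\varepsilon^{-1/2})$ gradient queries. Heun needs $\widetilde\Theta(\kappa d^{1/3}\varepsilon^{-2/3})$ queries when $\varepsilon\ge1/d$, and $\widetilde\Theta(\kappa d^{1/2}\varepsilon^{-1/2}+\kappa^{2/3}d^{1/3}\varepsilon^{-2/3})$ when $\varepsilon\le1/d$. This improves the factors $\kappa^{5/4}$ and $\kappa^{4/3}$ in the upper bounds of Chen, Chewi, Lu, and Zhang, raises their underdamped lower bound from $\kappa^{3/4}$ to $\kappa$, and closes both gaps that they left. The main tool is a coupling in which the quadrature error of one time block is absorbed by the Brownian noise of the next.
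\end{abstract}

\tableofcontents

\section{Introduction}

Let $\pi\propto\e^{-V}$ be a probability distribution on $\R^d$, where $V\in C^2(\R^d)$ and
\begin{equation}\label{eq:class}
 0\prec\alpha I\preceq\nabla^2V\preceq\beta I\,,\qquad \kappa\deq\beta/\alpha\,.
\end{equation}
We assume nothing about further derivatives. The task is to output a point whose law $\mu$ satisfies
\begin{equation}\label{eq:goal}
 \sqrt\alpha\,W_2(\mu,\pi)\le\varepsilon\,,
\end{equation}
and the cost is the number of evaluations of $\nabla V$.

For the Euler discretization of overdamped Langevin dynamics, Pedrotti and Whalley~\cite{PeW} proved the sharp bound $\widetilde O(\kappa d^{1/2}\varepsilon^{-1})$. Chen, Chewi, Lu, and Zhang~\cite{CCLZ} then showed that second-order quadrature helps even under \eqref{eq:class} alone. They obtained $\widetilde O(\kappa^{4/3}d^{1/3}\varepsilon^{-2/3})$ for the Heun method and $\widetilde O(\kappa^{5/4}d^{1/4}\varepsilon^{-1/2})$ for underdamped exponential midpoint. These rates are sharp when $\kappa$ is bounded. For large $\kappa$, their upper and lower bounds differ by at least $\kappa^{1/3}$ for Heun and by $\kappa^{1/2}$ for exponential midpoint; see \cite[Remark~3.4 and Section~5.3]{CCLZ}. We find the correct rates in all three parameters.

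\subsection{Our results and their implications}

\noindent\textbf{Key takeaways.}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{The better dimension dependence costs nothing in $\kappa$.} Both methods need a number of steps at most linear in $\kappa$, up to logarithms, as Euler does.
\item \textbf{One gradient per step suffices.} The underdamped rate also holds for the UBU splitting, with no bound on third derivatives.
\item \textbf{The rates are sharp.} For exponential midpoint, Gaussian targets are not the worst case. For Heun, the rate changes form at $\varepsilon=1/d$.
\end{enumerate}

Define
\begin{equation}\label{eq:rates}
 \mathsf N_{\rm Heun}\deq\frac{\kappa^{2/3}d^{1/3}}{\varepsilon^{2/3}}+\kappa\min\Bigl\{\frac{d^{1/3}}{\varepsilon^{2/3}}\,,\frac{d^{1/2}}{\varepsilon^{1/2}}\Bigr\}\,,\qquad
 \mathsf N_{\rm mid}\deq\frac{\kappa d^{1/4}}{\varepsilon^{1/2}}\,.
\end{equation}

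\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\hline
Method & Upper bound in \cite{CCLZ} & Lower bound in \cite{CCLZ} & Sharp rate\\
\hline
Heun, $\varepsilon\ge1/d$ & $\kappa^{4/3}d^{1/3}\varepsilon^{-2/3}$ & $\kappa d^{1/3}\varepsilon^{-2/3}$ & $\bm{\kappa d^{1/3}\varepsilon^{-2/3}}$\\
Heun, $\varepsilon\le1/d$ & $\kappa^{4/3}d^{1/3}\varepsilon^{-2/3}$ & $\kappa d^{1/2}\varepsilon^{-1/2}$ & $\bm{\kappa d^{1/2}\varepsilon^{-1/2}+\kappa^{2/3}d^{1/3}\varepsilon^{-2/3}}$\\
Exp.\ midpoint & $\kappa^{5/4}d^{1/4}\varepsilon^{-1/2}$ & $\kappa+\kappa^{3/4}d^{1/4}\varepsilon^{-1/2}$ & $\bm{\kappa d^{1/4}\varepsilon^{-1/2}}$\\
UBU & -- & -- & $\bm{\kappa d^{1/4}\varepsilon^{-1/2}}$\\
\hline
\end{tabular}
\caption{Gradient queries for \eqref{eq:goal} at large $\kappa$, without logarithms. The last column is proved here; its Heun lower bounds use the examples of \cite{CCLZ}.}
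\end{table}

\begin{theorem}[Upper bounds, informal]
Assume \eqref{eq:class} and $0<\varepsilon\le\sqrt d/2$, and start at the minimizer of $V$. Heun attains \eqref{eq:goal} with $\widetilde O(\mathsf N_{\rm Heun})$ gradient queries. Exponential midpoint and UBU, with friction $2\sqrt\beta$ and standard Gaussian initial momentum, attain it with $\widetilde O(\mathsf N_{\rm mid})$ queries.
\end{theorem}

\begin{theorem}[Lower bounds, informal]
Let $d$ and $\kappa$ exceed a universal constant. For each method and each small step size, there are a target satisfying \eqref{eq:class} and an initial law of energy $O(d)$ for which \eqref{eq:goal}, at any small $\varepsilon$, requires $\Omega(\mathsf N_{\rm Heun})$ or $\Omega(\mathsf N_{\rm mid})$ steps, respectively.
\end{theorem}

The precise statements are Theorems~\ref{thm:heun}, \ref{thm:mid}, and~\ref{thm:lower}. The underlying bounds on the stationary bias match up to universal constants. Our upper bounds ask that the normalized step be at most a negative power of $\log(\e\kappa)$. We have not removed this condition, which affects only logarithmic factors in the query count.

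\paragraph{Upper bounds.}
The analysis in \cite{CCLZ} bounds a local error in $W_2$ and sums it by the triangle inequality over a relaxation time of order $\kappa$. We instead build one process, the \emph{shadow}, that stays close to a stationary diffusion and obeys the numerical recursion up to three errors. The first is a martingale difference, so it accumulates in square. The second displaces the points at which the gradient is evaluated, and convexity absorbs it without a factor of $\kappa$. The third is smaller than any power of the step. For Heun at high accuracy, a separate perturbation argument in $L^2(\pi)$ finds one more cancellation.

\paragraph{Lower bounds.}
In the underdamped example, the variance of a strongly confined coordinate exerts a force on a weakly confined one. The discretization error in that variance then moves the weak coordinate by a proportional fraction of its standard deviation.

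\subsection{Related work}

\paragraph{Correctors and Gaussian smoothing.}
The closest work is \cite{CCLZ}. From it we take the overdamped corrector, the idea of conditioning on the end of a stationary path, the Heun examples, and several estimates cited where they are used. Poisson equations for discretization bias appear in \cite{MST}. Combining a corrector with a martingale and with the dissipation from convexity is the method of \cite{PeW}. Paulin and Whalley~\cite{PaW} showed that a centered perturbation of a Gaussian has a second-order cost in $W_2$. Both \cite{CCLZ} and Xiong and Rao~\cite{XR} pair such an error with the noise of the following step. Our coupling uses a martingale embedding, in the spirit of \cite{EMZ}, so that the leftover is centered given the entire past.

\paragraph{Kinetic methods.}
UBU was analyzed to second order under additional smoothness in \cite{SZ,PaW24}. Resolvent estimates for kinetic operators are classical \cite{HN,Nier}. We need dimension-free constants under \eqref{eq:class}, and derive them from a Bismut formula of the type in \cite{GW}.

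\paragraph{Other samplers.}
Our results concern these particular discretizations, not the oracle complexity of sampling. More elaborate algorithms have better dimension dependence. Smoothed Picard HMC~\cite{Picard} attains \eqref{eq:goal} with $\widetilde O(\kappa^2+\kappa^{7/6}d^{1/6}\varepsilon^{-1/3})$ queries. In total variation, subpolynomial dependence on $d$ is possible \cite{OAI,Guo}, while polylogarithmic dependence is not \cite{ZS}.

\section{Preliminaries}

\subsection{Notation and normalization}

Rescaling space and time, we take $\beta=1$ and $\alpha=\kappa^{-1}$. Thus $h$ stands for $\beta h$ in the overdamped case and for $\sqrt\beta\,h$ in the underdamped case, and $\sqrt\alpha\,W_2$ is unchanged. The constants $c,C,h_0$ and those implicit in $\lesssim$ are universal, and $h\le h_0$ throughout. The symbols $\widetilde O,\widetilde\Theta$ hide powers of logarithms of $d,\kappa,\varepsilon^{-1}$. We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $\norm\cdot_p$ for $L^p$ norms, and $\norm\cdot\deq\norm\cdot_2$. Functions are measured under the stationary law. Laws with finite second moment form $\mathcal P_2$.

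Put $f\deq\nabla V$ and $H\deq\nabla^2V$. Since $\alpha I\preceq H\preceq I$,
\begin{equation}\label{eq:mono}
 \ip{y-x}{f(y)-f(x)}\ge\max\{|f(y)-f(x)|^2,\ \alpha|y-x|^2\}\,.
\end{equation}
Integration by parts gives $\norm{f_i}^2=\pi(H_{ii})\le1$. Integrating $\e^{-V(x-u)}\ge\e^{-V(x)+\ip u{f(x)}-|u|^2/2}$ in $x$ gives $\pi(\e^{\ip uf})\le\e^{|u|^2/2}$. Averaging over a Gaussian $u$ then yields
\begin{equation}\label{eq:tail}
 \pi(\e^{|f|^2/4})\le2^{d/2}\,,\qquad\text{and hence}\qquad \norm f_8\lesssim\sqrt d\,.
\end{equation}
The adjoint of $\nabla$ in $L^2(\pi)$ is $\delta_\pi F\deq\ip fF-\operatorname{div}F$. It satisfies Bochner's identity
\begin{equation}\label{eq:bochner}
 \norm{\delta_\pi F}^2=\pi\bigl(\tr[(\nabla F)^2]+\ip F{HF}\bigr)\,.
\end{equation}

\subsection{Overdamped dynamics and algorithm}

The diffusion $\mathrm dX_t=-f(X_t)\dd t+\sqrt2\dd B_t$ is reversible for $\pi$. Its generator is $L=-\delta_\pi\nabla$, its semigroup is $P_t$, and its flow is non-expansive. One Heun step from $x$ is
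\[
 y\deq x-hf(x)+\sqrt2B_h\,,\qquad X^+\deq x-\tfrac h2\,\{f(x)+f(y)\}+\sqrt2B_h\,.
\]
By \cite[Proposition~3.2]{CCLZ}, for $h\le1$ its kernel $K$ contracts $W_2$ by the factor $1-\alpha h/2$. We write $\widehat\pi_h$ for the unique invariant law in $\mathcal P_2$.

\subsection{Underdamped dynamics and algorithms}

With friction $2$, the state $Z=(X,P)$ solves
\[
 \mathrm dX_t=P_t\dd t\,,\qquad \mathrm dP_t=-f(X_t)\dd t-2P_t\dd t+2\dd B_t\,,
\]
and $\bm\pi\deq\pi\otimes\mathsf N(0,I)$ is invariant. The \emph{free dynamics} is this equation without $f$. Its linear part is $E_t(x,p)\deq(x+a_tp,\e^{-2t}p)$, where $a_t\deq(1-\e^{-2t})/2$. We use the norm $|(x,p)|_\circ^2\deq|x|^2+|x+p|^2$. The flow is non-expansive in it, since the derivative of $|(x,p)|_\circ^2$ along the variational equation is $-2|p|^2-2\ip{x+p}{Hx}\le0$.

A step from $(\widehat X_j,\widehat P_j)$ has three parts. First run the free dynamics for time $h/2$, reaching $(Y_j,Q_j)$. Then apply the \emph{kick}
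\begin{equation}\label{eq:kick}
 Q_j\mapsto Q_j-hf(U_j)\,,\qquad U_j\deq Y_j-\mathsf c\,f(\widehat X_j)\,.
\end{equation}
Finally, run the free dynamics for time $h/2$ again. The choice $\mathsf c=(h-1+\e^{-h})/4\le h^2/8$ is the exponential midpoint method of \cite{CCLZ}. The choice $\mathsf c=0$ is UBU.

\subsection{A coupling that absorbs centered errors}

We treat both diffusions together. In the underdamped case let $\iota v\deq(0,v)$ and $\mathsf s\deq2$. In the overdamped case let $Z\deq X$, $E_t\deq\iota\deq I$, and $\mathsf s\deq\sqrt2$. Fix a block length $\Delta$, and set
\[
 \xi_t(B)\deq\mathsf s\int_0^tE_{-u}\iota\dd B_u\,,\qquad \Sigma_t\deq\operatorname{Cov}\xi_t(B)\,,\qquad\Sigma\deq\Sigma_\Delta\,.
\]

Let $(Z_t)_{t\le\Delta}$ be stationary. The reversed path, with its momentum negated, solves the same equation, driven by a Brownian motion $\widetilde B$ independent of $Z_\Delta$. If $\Xi$ is a Malliavin-differentiable function of the path, the Clark--Ocone formula~\cite{Nua} gives
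\begin{equation}\label{eq:CO}
 R\deq\Xi-\E[\Xi\mid Z_\Delta]=\int_0^\Delta\Phi_t\dd\widetilde B_t\,.
\end{equation}
Here $\Phi_t$ is the conditional expectation, given $Z_\Delta$ and $\widetilde B_{[0,t]}$, of the Malliavin derivative of $\Xi$ at time $t$. In particular, a deterministic operator norm bound on that derivative also holds for $\Phi_t$.

\begin{lemma}[Absorption]\label{lem:absorb}
Suppose that $\Delta\,\Phi_t\Phi_t^\top\preceq\vartheta^2\Sigma$ in \eqref{eq:CO}, where $\vartheta\le1$. Let $Z_0^0$ have the stationary law and be measurable for a $\sigma$-field $\cF_0$. There are a filtration $(\cF_n)$ and $\cF_{n+1}$-measurable variables $(Z^n,B^n,\widehat B^n,M_n)$ with the following properties, where $R_n\deq R(Z^n)$ and $R_{-1}\deq0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $Z^n$ is a stationary diffusion on $[0,\Delta]$ driven by $B^n$, and $Z_0^{n+1}=Z_\Delta^n$.
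\item $\widehat B^n$ is a Brownian motion independent of $\cF_n$.
\item $\xi_t(B^n)-\xi_t(\widehat B^n)=\Sigma_t\Sigma^{-1}(R_{n-1}+M_n)$ for $t\le\Delta$.
\item $\E[M_n\mid\cF_n]=0$ and $\norm{\Sigma^{-1/2}M_n}\le\vartheta\,\norm{\Sigma^{-1/2}R}$.
\end{enumerate}
\end{lemma}

The algorithm will be driven by the $\widehat B^n$. The concatenation of the $Z^n$ need not be Markov, but we only use the law of one block at a time. The proof is in Appendix~\ref{app:aux}.

\section{Overdamped upper bound}

\begin{theorem}[Heun upper bound]\label{thm:heun}
If $0<h\le c\log^{-2}(\e\kappa)$, then
\begin{equation}\label{eq:heunbias}
 \alpha W_2^2(\widehat\pi_h,\pi)\le C\,\mathsf B_h\,,\qquad \mathsf B_h\deq dh^3\,\bigl(\kappa^{-1}+\min\{1,dh\}\bigr)\,.
\end{equation}
For $\mu\in\mathcal P_2$ and $N\ge0$, we have $\alpha W_2^2(\mu K^N,\pi)\le C\e^{-N\alpha h}\alpha W_2^2(\mu,\pi)+C\,\mathsf B_h$. If $\alpha W_2^2(\mu,\pi)\lesssim d$, as holds at the minimizer, and $0<\varepsilon\le\sqrt d/2$, then \eqref{eq:goal} is reached with at most
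\[
 C\,\bigl(\mathsf N_{\rm Heun}+\kappa\log^2(\e\kappa)\bigr)\log\frac d{\varepsilon^2}
\]
gradient queries.
\end{theorem}

The bound of \cite[Theorem~3.1]{CCLZ} has $\kappa dh^3$ in place of $\mathsf B_h$. Two estimates, proved in Appendix~\ref{app:over}, cover the two regimes of $dh$.

\begin{proposition}[Bias in all dimensions]\label{prop:high}
For $h\le h_0$, we have $\alpha W_2^2(\widehat\pi_h,\pi)\lesssim dh^3\,(1+\kappa\e^{-1/\sqrt h})$.
\end{proposition}

The shadow here is $X+\chi(X)+R$, where $\chi$ is a corrector and $R$ is the centered part of the last quadrature error. Lemma~\ref{lem:absorb} needs a pointwise Lipschitz bound on $\chi$. We obtain one by truncating the corrector of \cite{CCLZ} in time, and analyticity makes the truncation error exponentially small.

\begin{proposition}[Bias for small steps]\label{prop:low}
If $h\,(d+\log\kappa)\le c$, then $W_2^2(\widehat\pi_h,\pi)\lesssim dh^3+\kappa d^2h^4$.
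\end{proposition}

In this regime the invariant density is, after a negligible modification of the kernel, a small perturbation of $\pi$. The first-order term costs only $\sqrt{dh^3}$ in $W_2$. The second-order term is a quadratic expression in $f$ whose symmetry makes it a divergence.

\begin{proof}[Proof of Theorem~\ref{thm:heun}]
The step condition gives $\kappa\e^{-1/\sqrt h}\le1$. Use Proposition~\ref{prop:low} if $dh$ is below a small constant, and Proposition~\ref{prop:high} otherwise. This proves \eqref{eq:heunbias}, and contraction gives the finite-time bound. Finally take $h^{-1}=C\,(\mathsf N_{\rm Heun}/\kappa+\log^2(\e\kappa))$ and $N=\lceil C\kappa h^{-1}\log(d/\varepsilon^2)\rceil$.
\end{proof}

\section{Underdamped upper bound}

\begin{theorem}[Exponential midpoint and UBU upper bound]\label{thm:mid}
If $0<h\le c\log^{-12}(\e\kappa)$, then both methods, started from $\mu\in\mathcal P_2(\R^{2d})$, satisfy
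\[
 \alpha W_2^2(\Law(\widehat X_N),\pi)\le C\e^{-cN\alpha h}\,\{\alpha W_2^2(\mu,\bm\pi)+d\}+Cdh^4\,.
\]
If $\alpha W_2^2(\mu,\bm\pi)\lesssim d$ and $0<\varepsilon\le\sqrt d/2$, then \eqref{eq:goal} is reached with at most
\[
 C\,\bigl(\mathsf N_{\rm mid}+\kappa\log^{12}(\e\kappa)\bigr)\log\frac d{\varepsilon^2}
\]
gradient queries.
\end{theorem}

In \cite[Theorem~4.1]{CCLZ} the last term is $\kappa dh^4$, and the step must satisfy $h\lesssim\kappa^{-1/4}$. Beyond that range the exponential midpoint kernel can fail to contract in $|\cdot|_\circ$ \cite[Remark~B.7]{CCLZ}. We do not use contraction: the term $\mathsf cf(\widehat X_j)$ in \eqref{eq:kick} is just one more displacement of the query point.

We prove a slightly stronger statement, which the lower bound also needs.

\begin{proposition}[Error bound with a diagonal curvature bound]\label{prop:mid}
Let $\Gamma\succ0$ be a constant diagonal matrix with $\Gamma\preceq H$ everywhere. Put $\tau\deq\sum_i\pi(H_{ii})/\Gamma_{ii}$ and $\mathsf e\deq h^4\,(d+\tau\exp(-h^{-1/12}))$. For $h\le h_0$, both methods satisfy the following.
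\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha W_2^2(\Law(\widehat X_N),\pi)\lesssim\e^{-cN\alpha h}\,\{\alpha W_2^2(\mu,\bm\pi)+d\}+\mathsf e$.
\item There is an invariant law in $\mathcal P_2$. Under any such law, $W_2^2(\Law(\Gamma^{1/2}U_0),(\Gamma^{1/2})_\#\pi)\lesssim\mathsf e$.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:mid} follows by taking $\Gamma=\alpha I$, so that $\tau\le\kappa d$ and $\mathsf e\le2dh^4$. For the query bound, choose $h^{-1}=C\,(\mathsf N_{\rm mid}/\kappa+\log^{12}(\e\kappa))$.

The proof of the proposition is in Appendix~\ref{app:under}. The midpoint error is a time integral of $f(X_t)$ against a measure oscillating at frequencies of at least $2\pi/h$. A resolvent bound of order $|\omega|^{-1/2}$ at frequency $\omega$ controls this integral and produces a corrector. We then apply Lemma~\ref{lem:absorb} on blocks of length about $\sqrt h$. These are long enough for the noise to absorb errors in position, and short enough for the shadow to stay within $O(\sqrt d\,h^2)$ of the diffusion.

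\section{Lower bounds}

\begin{theorem}[Matching lower bounds]\label{thm:lower}
There are universal $d_0,\kappa_0,\varepsilon_0$ such that the following holds for $d\ge d_0$, $\kappa\ge\kappa_0$, $0<h\le h_0$, and each of the three methods. There is a potential satisfying \eqref{eq:class} for which the method has an invariant law whose position marginal $\nu$ obeys
\[
 \alpha W_2^2(\nu,\pi)\ge c\,\mathsf B_h\quad\text{for Heun}\,,\qquad
 \alpha W_2^2(\nu,\pi)\ge c\,dh^4\quad\text{for exponential midpoint and UBU}\,.
\]
There is also an initial law with $\E[V(X_0)-\min V]\le Cd$, and with $\E|P_0|^2\le Cd$ in the underdamped case, from which accuracy \eqref{eq:goal} at step $N$, for any $\varepsilon\le\varepsilon_0$, requires
\[
 N\ge c\,\mathsf N_{\rm Heun}\log(1/\varepsilon)\qquad\text{or}\qquad N\ge c\,\mathsf N_{\rm mid}\log(1/\varepsilon)\,,
\]
respectively.
\end{theorem}

By strong convexity, these initial laws meet the hypotheses of Theorems~\ref{thm:heun} and~\ref{thm:mid}. Unlike in \cite{CCLZ}, the initial momentum here is not an independent Gaussian. The new ingredient is the following example in the plane. It and the theorem are proved in Appendix~\ref{app:lower}.

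\begin{proposition}[A biased pair of coordinates]\label{prop:pair}
For each $\kappa\ge\kappa_0$ there is a potential on $\R^2$, with $\kappa^{-1}I\preceq H\preceq I$, such that for $h\le h_0$ every invariant law in $\mathcal P_2$ of exponential midpoint or UBU satisfies
\[
 \alpha W_2^2(\Law(\widehat X_0),\pi)\ge ch^4\,,\qquad \E[V(\widehat X_0)-\min V+|\widehat P_0|^2]\le C\,.
\]
\end{proposition}

\appendix

\section{Proof of the overdamped upper bound}\label{app:over}

\subsection{Two auxiliary tools}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
A Brownian motion decomposes as $B=B^\perp+\Lambda\,\xi_\Delta(B)$, where $B^\perp$ is independent of $\xi_\Delta(B)$ and $\Lambda_t\deq\mathsf s\int_0^t(E_{-u}\iota)^\top\mathrm du\,\Sigma^{-1}$. Note that $\xi_t(\Lambda v)=\Sigma_t\Sigma^{-1}v$.

Take $B^0=\widehat B^0$ independent of $\cF_0$, and $M_0=0$. Suppose block $n-1$ has been built. Let $\widetilde B$ and $\Phi$ be its reversed noise and its integrand in \eqref{eq:CO}. Put $\Psi_t\deq\sqrt\Delta\,\Sigma^{-1/2}\Phi_t$, so that $\Psi_t\Psi_t^\top\preceq\vartheta^2I$. Let $B'$ be a Brownian motion in the state space, independent of $\cF_n$, and define
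\[
 \widehat\xi\deq\frac{\Sigma^{1/2}}{\sqrt\Delta}\,B'_\Delta\,,\qquad
 \xi\deq\frac{\Sigma^{1/2}}{\sqrt\Delta}\int_0^\Delta\bigl\{\Psi_t\dd\widetilde B_t+(I-\Psi_t\Psi_t^\top)^{1/2}\dd B'_t\bigr\}\,.
\]
The vector $\widehat\xi$ is $\mathsf N(0,\Sigma)$ and independent of $\cF_n$. By L\'evy's characterization in the filtration generated by $Z_\Delta^{n-1}$, $\widetilde B$, and $B'$, the vector $\xi$ is $\mathsf N(0,\Sigma)$ and independent of $Z_\Delta^{n-1}$. Draw a fresh $B^\perp$, and set $\widehat B^n\deq B^\perp+\Lambda\widehat\xi$ and $B^n\deq B^\perp+\Lambda\xi$. Let $Z^n$ start at $Z_\Delta^{n-1}$ with noise $B^n$, and let $\cF_{n+1}$ be generated by $\cF_n$, $B'$, and $B^\perp$. Then (i)--(iii) hold with
\[
 M_n\deq\xi-\widehat\xi-R_{n-1}=\frac{\Sigma^{1/2}}{\sqrt\Delta}\int_0^\Delta\bigl\{(I-\Psi_t\Psi_t^\top)^{1/2}-I\bigr\}\dd B'_t\,.
\]
The integrand is $\cF_n$-measurable, so $\E[M_n\mid\cF_n]=0$. Its Hilbert--Schmidt norm is at most $|\Psi_t\Psi_t^\top|\le\vartheta|\Psi_t|$. The It\^o isometry gives (iv).
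\end{proof}

The second tool truncates a Laplace transform. Let $\theta_k(s)\deq\e^{-s}\sum_{j<k}s^j/j!$, the tail function of a sum of $k$ standard exponential variables. It is decreasing, $\int_0^\infty\theta_k=k$, and $\int_0^\infty s^2\theta_k\lesssim k^3$. Suppose $G(\lambda)=\int_0^\infty\e^{-\lambda s}\mathsf g(\mathrm ds)$ for $\operatorname{Re}\lambda>0$, with values in a Banach space. For $\lambda\ge0$ and $\ell>0$,
\[
 G_k(\lambda)\deq\int_0^\infty\theta_k(\ell s)\,\e^{-\lambda s}\mathsf g(\mathrm ds)=\sum_{j<k}\frac{(-\ell)^j}{j!}\,G^{(j)}(\lambda+\ell)\,.
\]
The right side is a Taylor polynomial. If $G$ extends holomorphically, with norm at most $C_0$, to the disc of radius $3\ell$ about $\lambda+\ell$, then Cauchy's estimates give
\begin{equation}\label{eq:trunc}
 \norm{G_k(\lambda)-G(\lambda)}\le2C_0\,3^{-k}\,.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:high}}

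\paragraph{The corrector.}
On a stationary path of length $\Delta=h$, the trapezoidal error is
\[
 \cE\deq\int_0^hf(X_t)\dd t-\tfrac h2\,\{f(X_0)+f(X_h)\}\,.
\]
We have $\norm\cE_4\lesssim\sqrt{dh^3}$, because $\norm{X_t-X_0}_4\lesssim\sqrt{dt}$. By reversibility, $\E[\cE\mid X_h]=e_h(X_h)$ with $e_h\deq\int_0^hP_tf\dd t-\frac h2(I+P_h)f$. Let
\[
 \mathsf q\deq\mathrm ds-\tfrac12\delta_0-\sum_{j\ge1}\delta_j\,,\qquad
 r(z)\deq\int_0^\infty\e^{-sz}\mathsf q(\mathrm ds)=\frac1z-\frac12\coth\frac z2\,.
\]
The function $r$ extends to a bounded holomorphic function on $|\operatorname{Im}z|\le3$, with $r(0)=0$. As in \cite{CCLZ}, put $\chi_\infty\deq h\,r(-hL)f$. The spectral theorem, $r(z)^2\lesssim\min\{z,1\}$, and $\norm{\nabla f}^2\le d$ give
\begin{equation}\label{eq:chiinf}
 (I-P_h)\chi_\infty=e_h\,,\qquad\norm{\chi_\infty}\lesssim\sqrt{dh^3}\,,\qquad\norm{\nabla\chi_\infty}\lesssim\sqrt d\,h\,.
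\end{equation}

Take $k\deq\lceil h^{-1/2}\rceil$ and $\chi\deq h\int_0^\infty\theta_k(s)P_{sh}f\,\mathsf q(\mathrm ds)$. Each $P_tf$ is $1$-Lipschitz, so $\chi$ has Lipschitz constant at most $(2k+1)h\lesssim\sqrt h$. By \eqref{eq:trunc} with $\ell=1$ and the spectral theorem, $\norm{\chi-\chi_\infty}\lesssim3^{-k}h\sqrt d$. Centering $\Xi\deq\cE+\chi(X_0)$ as in \eqref{eq:CO} gives
\begin{equation}\label{eq:decomp}
 \cE+\chi(X_0)=\chi(X_h)+b(X_h)+R\,,\qquad b\deq(I-P_h)(\chi_\infty-\chi)\,,
\end{equation}
where $\norm\chi+\norm R\lesssim\sqrt{dh^3}$ and $\norm b\lesssim3^{-k}h\sqrt d$.

The Malliavin derivative of the reversed path has operator norm at most $\sqrt2$. Hence $\norm{\Phi_t}_{\rm op}\lesssim\sqrt h$. Since $\Sigma=2hI$, Lemma~\ref{lem:absorb} applies with $\vartheta\lesssim\sqrt h$, and $\norm{M_n}^2\lesssim dh^4$.

\paragraph{The shadow.}
Let $(Y_n)$ be the stationary Heun chain driven by the $\widehat B^n$, and define
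\[
 A_n\deq X_0^n+\chi(X_0^n)+R_{n-1}\,,\qquad D_n\deq Y_n-A_n\,.
\]
By Lemma~\ref{lem:absorb}(iii), $\sqrt2B_h^n=\sqrt2\widehat B_h^n+R_{n-1}+M_n$. Together with \eqref{eq:decomp}, this yields the exact recursion
\[
 A_{n+1}=A_n+M_n-\tfrac h2\,\{f(X_0^n)+f(X_h^n)\}+\sqrt2\widehat B_h^n-b(X_h^n)\,.
\]
Let $y_n$ be the Heun predictor. Write $D\deq D_n-M_n$, $g_0\deq f(Y_n)-f(X_0^n)$, and $g_1\deq f(y_n)-f(X_h^n)$. Then
\[
 D_{n+1}=D-\tfrac h2(g_0+g_1)+b(X_h^n)\,,\qquad Y_n-X_0^n=D+v_0\,,\qquad y_n-X_h^n=D-hg_0+v_1\,,
\]
where
\[
 v_0\deq\chi(X_0^n)+R_{n-1}+M_n\,,\qquad v_1\deq\chi(X_0^n)+\int_0^h\{f(X_t^n)-f(X_0^n)\}\dd t\,.
\]
Both $v_i$ have $L^2$ norm $O(\sqrt{dh^3})$.

Put $\cD_0\deq\ip{Y_n-X_0^n}{g_0}$ and $\cD_1\deq\ip{y_n-X_h^n}{g_1}$. By \eqref{eq:mono}, $|g_i|^2\le\cD_i$, so
\[
 2\ip D{g_0}\ge\cD_0-|v_0|^2\,,\qquad 2\ip D{g_1}\ge\cD_1-2|v_1|^2-2h^2\cD_0\,,\qquad \cD_0\ge\tfrac\alpha2|D|^2-|v_0|^2\,.
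\]
For $h\le1/4$, expanding the square gives the pathwise bound
\[
 \bigl|D-\tfrac h2(g_0+g_1)\bigr|^2\le|D|^2-\tfrac h4\cD_0+\tfrac h2|v_0|^2+h|v_1|^2\le\bigl(1-\tfrac{\alpha h}8\bigr)|D|^2+h\,(|v_0|^2+|v_1|^2)\,.
\]
Since $D_n$ is $\cF_n$-measurable, $\norm D^2=\norm{D_n}^2+\norm{M_n}^2$. Young's inequality for the term $b$ now gives
\[
 \norm{D_{n+1}}^2\le\bigl(1-\tfrac{\alpha h}{16}\bigr)\norm{D_n}^2+Cdh^4+C\kappa\,9^{-k}dh\,.
\]
Thus $\limsup_n\alpha\norm{D_n}^2\lesssim dh^3+\kappa\,9^{-k}d$. We have $9^{-k}\lesssim h^3\e^{-1/\sqrt h}$, $\norm{A_n-X_0^n}^2\lesssim dh^3$, and $X_0^n\sim\pi$. The proposition follows. \qed

\subsection{A symmetric quadratic term}

For Proposition~\ref{prop:low} we need one cancellation. In the rest of this appendix, $\ip\cdot\cdot_\pi$ is the inner product of $L^2(\pi)$, $z\deq-hL$, and $w\deq\nabla\psi$. Estimates are proved for $\psi\in C_c^\infty$, which is a core for $L$, and extend by density. By \eqref{eq:bochner},
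\begin{equation}\label{eq:H2}
 \norm{\nabla^2\psi}+\norm{Hw}+\sqrt\alpha\,\norm w\le3\,\norm{L\psi}\,.
\end{equation}

\begin{lemma}\label{lem:sym}
Let $m(\zeta)\deq r(\zeta)+(1-\e^{-\zeta})/4$. Then $|\ip{Hw}{m(z)f}_\pi|\lesssim dh\,\norm{L\psi}$. Also, $\norm{\chi_\infty}_4\lesssim\sqrt{dh^3}$.
\end{lemma}

\begin{proof}
We have $\nabla P_t=P_t^{(1)}\nabla$, where $P_t^{(1)}M(x)=\E[J_t^\top M(X_t^x)]$ and $J_t$ is the Jacobian of the flow. Both $P_t$ on vector fields and $P_t^{(1)}$ on matrix fields are contractions on $L^\infty$ and self-adjoint contractions on $L^2$, for the pointwise norm $|\cdot|$. By Stein's interpolation theorem~\cite{Stein}, they extend to contractions on $L^4$ for $|\arg t|<\pi/4$. The negatives of their generators therefore have resolvents of norm $O(1/|\zeta|)$ on $L^4$ when $|\arg\zeta|\ge3\pi/8$. This is the argument of \cite[Lemmas~A.7--A.8]{CCLZ}.

For such $\zeta$, put $u\deq\zeta(\zeta-z)^{-1}f$ and $g_\zeta\deq u-f=-hLu/\zeta$. The resolvent bound gives $\norm{\nabla u}_4\lesssim\sqrt d$. Next, write
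\[
 g_\zeta=\frac{|\zeta|+z}{\zeta-z}\cdot\frac z{|\zeta|+z}\,f\,.
\]
The first factor is bounded on $L^4$. The remaining expression is the average of $f-P_tf$ over an exponential time of mean $h/|\zeta|$. Since $\norm{f-P_tf}_4\lesssim\sqrt{dt}$ for all $t$, we get $\norm{g_\zeta}_4^2\lesssim dh/|\zeta|$.

Now $(Hw)_j=w\cdot\nabla u_j-w\cdot\nabla g_{\zeta,j}$. Integrating by parts, with bilinear dot products,
\begin{align*}
 \sum_j\pi(g_{\zeta,j}\,w\cdot\nabla g_{\zeta,j})&=-\tfrac12\,\pi(L\psi\;g_\zeta\cdot g_\zeta)\,,\\
 \sum_j\pi(g_{\zeta,j}\,w\cdot\nabla u_j)&=\frac h\zeta\sum_j\pi\bigl(\nabla u_j\cdot\nabla^2\psi\,\nabla u_j-\tfrac12L\psi\;\nabla u_j\cdot\nabla u_j\bigr)\,.
\end{align*}
By \eqref{eq:H2}, it follows that
\begin{equation}\label{eq:gz}
 |\pi(Hw\cdot g_\zeta)|\lesssim\frac{dh}{|\zeta|}\,\norm{L\psi}\,.
\end{equation}

Since $m'(0)=1/6$, the function $m_1(\zeta)\deq m(\zeta)-\zeta/(6+6\zeta)$ is $O(\min\{|\zeta|^2,1\})$ on the sector $|\arg\zeta|\le3\pi/8$. Cauchy's formula for $m_1(\zeta)/\zeta$ on the boundary of this sector gives
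\[
 m(z)f=-\frac16\,g_{-1}+\frac1{2\pi\ii}\int\frac{m_1(\zeta)}\zeta\,g_\zeta\dd\zeta\,.
\]
The first claim follows from \eqref{eq:gz} and $\int|m_1(\zeta)|\,|\zeta|^{-2}\,|\mathrm d\zeta|<\infty$. Likewise $r(z)f=(2\pi\ii)^{-1}\int r(\zeta)\,\zeta^{-1}g_\zeta\dd\zeta$ and $\int|r(\zeta)|\,|\zeta|^{-3/2}\,|\mathrm d\zeta|<\infty$, which gives the second.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:low}}

We modify the kernel where the force is large. Let
\[
 \eta\deq\min\{1,(2-\sqrt h\,|f|)_+\}\,,\qquad T\deq\eta\,(K-P_h)\,,\qquad K'\deq P_h+T\,.
\]
Then $K'$ is Markov, $|\nabla\eta|\le\sqrt h$, and $\eta$ vanishes outside $\cG\deq\{|f|\le2h^{-1/2}\}$. By \eqref{eq:tail},
\begin{equation}\label{eq:bad}
 \pi(\eta<1)\le\e^{-1/(8h)}\,.
\end{equation}

Start the diffusion $X_t$, the predictor $y$, and the Heun output $X^+$ from the same $x\sim\pi$, with the same noise. Call a deterministic convex combination of these points \emph{admissible}. Let $S\deq\sqrt{dh}+\sup_{t\le h}|B_t|$. For $x\in\cG$, every admissible point is within $CS$ of $x$, and
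\begin{equation}\label{eq:close}
 |X^+-X_h|+|y-X_h|\lesssim hS\,.
\end{equation}

\paragraph{Step 1: admissible points have bounded densities.}
For admissible $U$, $\varphi\ge0$, and $0\le j\le4$, we claim that
\begin{equation}\label{eq:dens}
 \E[1_\cG(x)\,S^j\varphi(U)]\lesssim(dh)^{j/2}\,\pi(\varphi)\,.
\end{equation}
For fixed $B$, the map $x\mapsto U$ has derivative $I+O(h)$. It is therefore a diffeomorphism with Jacobian at least $(1-Ch)^d\ge1/2$. Change variables to $u=U$. On $\cG$ we have $u-x=\sqrt2B_U+O(\sqrt h+hS)$, where $B_U$ is Gaussian with covariance at most $hI$. The projection $\bar f(u)$ of $f(u)$ onto the ball of radius $2h^{-1/2}$ is within $CS$ of $f(u)$. By convexity,
\[
 V(u)-V(x)\le\ip{f(u)}{u-x}\le\sqrt2\,\ip{\bar f(u)}{B_U}+C\,(1+S^2)\,.
\]
For fixed $u$, integrate $S^j$ times the exponential of the right side over $B$. Since $dh\le c$, H\"older's inequality bounds the result by $C(dh)^{j/2}$. This proves \eqref{eq:dens}.

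Combine \eqref{eq:dens} with \eqref{eq:H2} and $|H(U)w(U')|\le|H(U)w(U)|+|w(U)-w(U')|$. For admissible $U,U'$ and $j\le1$, we obtain
\begin{equation}\label{eq:adm}
 \norm{1_\cG S^j\nabla^2\psi(U)}+\norm{1_\cG S^jH(U)w(U')}\lesssim(dh)^{j/2}\,\norm{L\psi}\,.
\end{equation}

\paragraph{Step 2: $T$ is a small perturbation.}
We use the following consequence of Cauchy--Schwarz. If two laws have Hellinger distance $\mathfrak h$, the two means of a function differ by at most $\mathfrak h$ times the sum of its two $L^2$ norms. Also $\mathfrak h^2\le\operatorname{KL}$.

Fix $x\in\cG$ and $s\in[0,1]$, and put
\[
 U_t^s\deq X_t+s\int_0^t\{f(X_u)-f(x)\}\dd u\,,\qquad\text{so that }U_h^1=y\,.
\]
The drift of $U^s$ differs from $-f(U_t^s)$ by $O(S)$. By Girsanov's theorem, the path laws of $U^s$ and $X$ have Hellinger distance $O(\sqrt d\,h)$.

Next, $X^+=y-\frac h2(f(y)-f(x))$ is a diffeomorphic image of the Gaussian $y$. By change of variables, the logarithm of the density of $\Law(X^+)$ relative to $\Law(y)$, evaluated at $X^+$, is $O(h^{-1}\cdot S\cdot hS+dh)=O(S^2)$. These two laws therefore have Hellinger distance $O(dh)$. With \eqref{eq:dens}, we conclude that for scalar or vector $\varphi$,
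\begin{equation}\label{eq:hell}
 \norm{1_\cG(K-P_h)\varphi}\lesssim dh\,\norm\varphi\,.
\end{equation}

For smooth test functions, use
\[
 X^+-X_h=\int_0^h\{f(X_t)-f(x)\}\dd t-\tfrac h2\,\{f(y)-f(x)\}\,.
\]
Each difference $f(U)-f(x)$ is an average of $H(U')(U-x)$ over admissible $U'$. Hence \eqref{eq:dens} and \eqref{eq:adm} give
\begin{equation}\label{eq:smooth}
 \norm{1_\cG(K-P_h)\psi}\lesssim\sqrt{dh^3}\,\min\{\norm{L\psi},\norm w\}\,.
\end{equation}
The chain rule gives
\begin{align}
 \nabla K\psi&=\E\bigl[\{I-\tfrac h2H(x)-\tfrac h2(I-hH(x))H(y)\}\,w(X^+)\bigm|x\bigr]\,,\label{eq:gradK}\\
 \nabla P_h\psi&=\E\Bigl[\Bigl\{I-\int_0^hJ_t^\top H(X_t)\dd t\Bigr\}\,w(X_h)\Bigm|x\Bigr]\,.\notag
\end{align}
On $\cG$, the terms containing $H$ have norm $O(h\min\{\norm w,\norm{L\psi}\})$. The remaining difference $(K-P_h)w$ is bounded by \eqref{eq:hell}, and also by \eqref{eq:close} and \eqref{eq:adm}. The derivative of $\eta$ is handled by \eqref{eq:smooth}. Thus
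\begin{equation}\label{eq:gradT}
 \norm{\nabla T\psi}\lesssim\min\{dh\,\norm w,\ h\,\norm{L\psi}\}\,.
\end{equation}

For $\varphi$ of mean zero, let $\mathcal T\varphi\deq T(I-P_h)^{-1}\varphi$, and set $\norm\varphi_a^2\deq\norm\varphi^2+a^2\norm{\nabla\varphi}^2$. Split $\psi=(I-P_h)^{-1}\varphi$ into its spectral parts $\psi_1$ on $z\le1$ and $\psi_2$ on $z>1$. Then $\norm{hL\psi_1}+\norm{\psi_2}\lesssim\norm\varphi$ and $\norm{\nabla\psi_2}\lesssim\norm{\nabla\varphi}$. So \eqref{eq:hell}, \eqref{eq:smooth}, and \eqref{eq:gradT} give
\[
 \norm{\mathcal T\varphi}\lesssim\sqrt{dh}\,\norm\varphi\,,\qquad\norm{\mathcal T\varphi}_a\lesssim(\sqrt{dh}+a)\,\norm\varphi_a\,.
\]
Fix a small universal $a>0$, and decrease $c$, so that both operator norms are at most $1/2$.

For $\rho\in L^2(\pi)$ of mean one, invariance of $\rho\pi$ under $K'$ is the equation $\rho=1+\mathcal T^*\rho$. It has a unique solution, and $\norm\rho\le2$. The total variation measure of an invariant signed measure is invariant, so uniqueness gives $\rho\ge0$. Put $\mu'\deq\rho\pi$. Contraction of $K$, H\"older's inequality, and \eqref{eq:bad} give
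\begin{equation}\label{eq:remove}
 W_2(\widehat\pi_h,\mu')\le\frac{2\kappa}h\,W_2(\mu'K,\mu'K')\lesssim\frac\kappa h\,\e^{-c/h}\,\norm{X^+-X_h}_8\lesssim\sqrt{dh^3}\,.
\end{equation}
The last step uses $\norm{X^+-X_h}_8\lesssim\sqrt{dh^3}$ and the step condition.

\paragraph{Step 3: the residual of the first-order approximation.}
From now on write $\chi$ for $\chi_\infty$, and put $\rho_1\deq\delta_\pi\chi$. By \eqref{eq:bochner} and \eqref{eq:chiinf}, $\norm{\rho_1}\lesssim\sqrt d\,h$. Define
\[
 \mathcal R(\psi)\deq\ip{1+\rho_1}{(K'-I)\psi}_\pi=\pi(T\psi)+\ip\chi{\nabla K'\psi-w}_\pi\,.
\]
By \eqref{eq:hell}, $|\mathcal R(\psi)|\lesssim dh\norm\psi$. We claim that also
\begin{equation}\label{eq:res}
 |\mathcal R(\psi)|\lesssim dh^3\,\norm{L\psi}\,.
\end{equation}

Write $\simeq$ for equality up to $O(dh^3\norm{L\psi})$. Put $F\deq Hw$ and $v\deq y-X_h=\int_0^h\{f(X_t)-f(x)\}\dd t$. In terms involving only the exact path, we may replace $\eta$ by $1$. Indeed, $\cE$, $v$, and $\chi$ are bounded in $L^4$, so \eqref{eq:bad} and \eqref{eq:H2} bound the change by $C\sqrt\kappa\,\e^{-1/(32h)}\norm{L\psi}$.

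We have $X^+-X_h=\cE-\frac h2(f(X_h+v)-f(X_h))$. Taylor's formula, \eqref{eq:close}, and \eqref{eq:adm} give
\[
 \pi(T\psi)\simeq\E[\eta\,\ip{w(X_h)}{X^+-X_h}]\simeq\ip w{e_h}_\pi-\frac h2\int_0^1\E[\eta\,\ip{F(U_h^s)}v]\dd s\,.
\]
The second step replaces $w(X_h)$ by $w(U_h^s)$ in the integral, at a cost of $h\cdot dh^3\norm{L\psi}$.

We now replace $U_h^s$ by $X_h$. Regard $v$ as a function of the path. On $\cG$, $|v(U^s)-v(X)|\lesssim h^2S$ and $|v|\lesssim hS$. Apply the Hellinger bound for $U^s$ and $X$ to the functional $\omega\mapsto\ip{F(\omega_h)}{v(\omega)}$, and use \eqref{eq:dens}. This gives
\[
 \bigl|\E[\eta\,\ip{F(U_h^s)-F(X_h)}v]\bigr|\lesssim(h^2+\sqrt d\,h\cdot h)\sqrt{dh}\,\norm F\lesssim dh^2\norm{L\psi}\,.
\]
By reversibility, $\E[v\mid X_h]=\{e_h+\frac h2(I-P_h)f\}(X_h)$. Therefore
\begin{equation}\label{eq:part1}
 \pi(T\psi)\simeq\ip w{e_h}_\pi-\tfrac h2\,\ip F{e_h+\tfrac h2(I-P_h)f}_\pi\,.
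\end{equation}

For the other term, $\norm\chi\lesssim\sqrt{dh^3}$, so we may discard any part of $\nabla K'\psi$ of norm $O(\sqrt{dh^3}\norm{L\psi})$. This disposes of the derivative of $\eta$, by \eqref{eq:smooth}. The part $(1-\eta)\nabla P_h\psi$ is negligible by \eqref{eq:bad}, as above. In \eqref{eq:gradK}, the bounds \eqref{eq:close} and \eqref{eq:adm} allow us to replace the integrand by $w(X_h)-\frac h2F(x)-\frac h2F(y)$. The Hellinger bound then replaces $F(y)$ by $F(X_h)$. Since $(I-P_h)\chi=e_h$,
\begin{equation}\label{eq:part2}
 \ip\chi{\nabla K'\psi-w}_\pi\simeq-\ip w{e_h}_\pi-\tfrac h2\,\ip F{(I+P_h)\chi}_\pi\,.
\end{equation}
Adding \eqref{eq:part1} and \eqref{eq:part2} gives
\[
 \mathcal R(\psi)\simeq-\tfrac h2\,\ip F{2\chi+\tfrac h2(I-P_h)f}_\pi=-h^2\,\ip{Hw}{m(z)f}_\pi\,.
\]
Lemma~\ref{lem:sym} now proves \eqref{eq:res}.

\paragraph{Step 4: conclusion.}
Let $\psi=(I-P_h)^{-1}\varphi$. For $0<\lambda\le h^{-2}$ we have $h\lambda\lesssim(1-\e^{-h\lambda})(1+\sqrt\lambda)$. Apply \eqref{eq:res} to the spectral part of $\psi$ on $-L\le h^{-2}$, and apply $|\mathcal R(\psi)|\lesssim dh\norm\psi$ to the rest. This gives $|\mathcal R(\psi)|\lesssim dh^2\norm\varphi_a$.

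The function $\rho_2\deq\rho-1-\rho_1$ has mean zero, and invariance of $\rho$ gives
\[
 \ip{\rho_2}\varphi_\pi=\mathcal R(\psi)+\ip{\rho_2}{\mathcal T\varphi}_\pi\,.
\]
Take the supremum over $\norm\varphi_a\le1$ and absorb the last term. With the Poincar\'e inequality, we get $|\ip{\rho_2}\varphi_\pi|\lesssim dh^2\norm\varphi_a\lesssim\sqrt\kappa\,dh^2\norm{\nabla\varphi}$. Also $|\ip{\rho_1}\varphi_\pi|\le\norm\chi\,\norm{\nabla\varphi}$. Peyre's inequality~\cite[Theorem~1]{Peyre} states that
\[
 W_2(\rho\pi,\pi)\le2\sup\{\ip{\rho-1}\varphi_\pi:\norm{\nabla\varphi}\le1\}\,.
\]
Hence $W_2(\mu',\pi)\lesssim\sqrt{dh^3}+\sqrt\kappa\,dh^2$, and \eqref{eq:remove} completes the proof. \qed

\section{Proof of the underdamped upper bound}\label{app:under}

Let $\cL$ be the generator on $L^2(\bm\pi)$. Its adjoint $\cL^\dagger$ generates the reversed process and is conjugate to $\cL$ by the momentum flip. Let $\delta_x,\delta_p$ be the adjoints of $\nabla_x,\nabla_p$, and set $\mathcal A_x\deq\delta_x\nabla_x$ and $\mathcal A_p\deq\delta_p\nabla_p$. These two operators commute, and
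\[
 \cL^\dagger=\delta_x\nabla_p-\delta_p\nabla_x-2\mathcal A_p\,.
\]
Put $g(x,p)\deq H(x)p$. Then $\cL^\dagger f=-g$ and $\norm{g_i}^2\le\pi(H_{ii})$.

\subsection{A dimension-free resolvent estimate}

\begin{lemma}\label{lem:resolvent}
If $|\zeta|\ge C$ and $\operatorname{Re}\zeta\ge-c|\zeta|^{1/2}$, then $\zeta-\cL$ and $\zeta-\cL^\dagger$ have inverses of norm $O(|\zeta|^{-1/2})$ on $L^2(\bm\pi)$.
\end{lemma}

\begin{proof}
Fix $t\le1$ and a direction $(v^x,v^p)$. Let $q$ be the cubic with $(q,\dot q)(0)=(v^x,v^p)$ and $(q,\dot q)(t)=0$. Perturb the starting point in this direction, and give the Brownian motion the drift $\frac12(\ddot q+2\dot q+H(X_s)q)$. The first variation of the path is then $(q,\dot q)$, which vanishes at time $t$. Gaussian integration by parts gives the Bismut formula
\[
 \partial_v\e^{t\cL}\varphi=-\tfrac12\,\E\Bigl[\varphi(Z_t)\int_0^t\ip{\ddot q+2\dot q+H(X_s)q}{\mathrm dB_s}\Bigr]\,.
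\]
The stochastic integral has variance $O(t^{-3}|v^x|^2+t^{-1}|v^p|^2)$. Apply Cauchy--Schwarz, take the supremum over directions, and integrate. This gives
\[
 \norm{\nabla_x\e^{t\cL}\varphi}\lesssim t^{-3/2}\norm\varphi\,,\qquad\norm{\nabla_p\e^{t\cL}\varphi}\lesssim t^{-1/2}\norm\varphi\,.
\]

Let $\operatorname{Re}\zeta>0$, and let $u$ be a unit vector in the domain of $\cL$. Put $\lambda\deq\max\{1,\norm{(\zeta-\cL)u}\}$ and $t\deq1/(4\lambda)$. Duhamel's formula gives $\norm{u-\e^{-t\zeta}\e^{t\cL}u}\le1/4$. Let $\Pi$ be the spectral projection onto $\{\mathcal A_x\le C\lambda^3,\ \mathcal A_p\le C\lambda\}$. For large $C$, the gradient bounds give $\norm{(I-\Pi)\e^{t\cL}u}\le1/4$. Hence $\norm{\Pi u}^2\ge3/4$.

Applying \eqref{eq:bochner} in each variable gives
\[
 \norm{\cL^\dagger\varphi}\lesssim\norm{(1+\mathcal A_x)^{1/2}(1+\mathcal A_p)^{1/2}\varphi}+\norm{\mathcal A_p\varphi}\,.
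\]
This holds for polynomials in $p$ with coefficients in $C_c^\infty$, and by closure for $\varphi=\Pi u$. So $\norm{\cL^\dagger\Pi u}\lesssim\lambda^2$. Pairing $(\zeta-\cL)u$ with $\Pi u$ now yields
\[
 \tfrac34|\zeta|\le\lambda+\norm{\cL^\dagger\Pi u}\lesssim\lambda^2\,.
\]
For large $|\zeta|$, this says $\norm{(\zeta-\cL)u}\gtrsim|\zeta|^{1/2}$. The right half-plane lies in the resolvent set, so the claim holds there. A Neumann series extends it to the stated region, and the momentum flip gives the claim for $\cL^\dagger$.
\end{proof}

\subsection{The quadrature error on a block}

Let $J\deq\lceil h^{-1/2}\rceil$, $\Delta\deq Jh$, and $k\deq\lceil h^{-1/12}\rceil$. We measure errors in the norm
\[
 |(x,p)|_*^2\deq\Delta^{-2}|x|^2+|p|^2\,,
\]
and write $\norm\cdot_*$ for the corresponding $L^2$ norm. Since $\Sigma\asymp\operatorname{diag}(\Delta^3I,\Delta I)$, we have $|\cdot|_*\asymp\sqrt\Delta\,|\Sigma^{-1/2}\cdot|$. For $t\le\Delta$, the operators $E_t$ and $\Sigma_t\Sigma^{-1}$ are bounded in this norm.

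Let $\sigma$ be $h$-periodic with $\sigma(s)=s$ on $[-h/2,h/2)$. Then
\[
 \mathrm d\sigma=\mathrm ds-h\sum_j\delta_{(j+1/2)h}\,,\qquad\sigma(s)=\sum_\omega c_\omega\e^{-\ii\omega s}\,,\qquad|c_\omega|=|\omega|^{-1}\,,
\]
where $\omega$ ranges over the non-zero multiples of $2\pi/h$. Along a stationary path, the midpoint error is
\[
 \cE_t=(\cE_t^x,\cE_t^p)\deq\int_0^tE_{t-s}\iota f(X_s)\dd\sigma(s)\,.
\]

\begin{lemma}[Size of the error]\label{lem:block}
For $t\le\Delta$, $\norm{\cE_t^x}\lesssim\sqrt d\,h^2$. Moreover, $\norm{\cE_\Delta}_*\lesssim\sqrt{dh^3}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the spectral measure of the stationary process $g(Z_s)$, summed over coordinates. For $t\le\Delta$, Lemma~\ref{lem:resolvent} gives
\begin{align*}
 \Bigl\lVert\int_0^t\e^{-\ii\omega s}g(Z_s)\dd s\Bigr\rVert^2&\lesssim\int\frac{\nu(\mathrm d\lambda)}{\Delta^{-2}+(\lambda-\omega)^2}\\
 &=\Delta\operatorname{Re}\ip g{(\Delta^{-1}+\ii\omega-\cL)^{-1}g}_{\bm\pi}\lesssim\Delta d\,|\omega|^{-1/2}\,.
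\end{align*}
Summing over $\omega$ shows that $I_t\deq\int_0^t\sigma(s)g(Z_s)\dd s$ has norm $O(\sqrt{d\Delta}\,h^{5/4})=O(\sqrt{dh^3})$. Integration by parts gives
\[
 N_t\deq\int_0^tf(X_s)\dd\sigma(s)=\sigma(t)f(X_t)-I_t\,,\qquad\cE_t^x=\int_0^t\e^{-2(t-s)}N_s\dd s\,,\qquad\cE_t^p=N_t-2\cE_t^x\,.
\]
The contribution of $I_s$ to $\cE_t^x$ is $O(\Delta\sqrt{dh^3})=O(\sqrt d\,h^2)$. So is that of $\sigma(s)f(X_s)$, by one more integration by parts, since the primitive of $\sigma$ is $O(h^2)$. Finally, $\sigma(\Delta)=0$.
\end{proof}

\begin{lemma}[Corrector]\label{lem:corr}
There are maps $\chi,b\colon\R^{2d}\to\R^{2d}$ such that
\begin{equation}\label{eq:decomp2}
 \cE_\Delta+E_\Delta\chi(Z_0)=\chi(Z_\Delta)+b(Z_\Delta)+R\,,
\end{equation}
where $\norm\chi_*+\norm R_*\lesssim\sqrt{dh^3}$, and $R$ satisfies the hypothesis of Lemma~\ref{lem:absorb} with $\vartheta\lesssim h^{3/4}$. The $i$th position--momentum pair of $b$ satisfies $\norm{b_i}^2\lesssim9^{-k}\pi(H_{ii})$.
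\end{lemma}

\begin{proof}
For $\operatorname{Re}\lambda>0$, integration by parts gives
\[
 G(\lambda)\deq\int_0^\infty\e^{-\lambda s}\e^{s\cL^\dagger}f\dd\sigma(s)=\sum_\omega c_\omega\,(\lambda+\ii\omega-\cL^\dagger)^{-1}(\lambda f+g)\,.
\]
We have $(\zeta-\cL^\dagger)^{-1}f=\zeta^{-1}\{f-(\zeta-\cL^\dagger)^{-1}g\}$. By Lemma~\ref{lem:resolvent}, the series therefore extends $G$ holomorphically to a disc $|\lambda|\le c_0h^{-1/2}$, with $c_0$ universal. On this disc, its $i$th coordinate satisfies
\[
 \norm{G(\lambda)_i}\lesssim\sqrt{\pi(H_{ii})}\,\sum_\omega|\omega|^{-3/2}\lesssim\sqrt{\pi(H_{ii})}\,h^{3/2}\,.
\]
Cauchy's estimate gives $\norm{G(0)-G(2)}\lesssim\sqrt d\,h^2$. Thus $\chi_\infty\deq(\frac12(G(0)-G(2)),G(2))$ satisfies $\norm{\chi_\infty}_*\lesssim\sqrt{dh^3}$.

Periodicity of $\sigma$ gives $G(\lambda)=\int_0^\Delta\e^{-\lambda s}\e^{s\cL^\dagger}f\dd\sigma+\e^{-\lambda\Delta}\e^{\Delta\cL^\dagger}G(\lambda)$, and this extends to $\lambda=0$ by continuity. Recall that $E_s\iota v=(\frac12(1-\e^{-2s})v,\e^{-2s}v)$ and that $\mathrm d\sigma$ is symmetric on $[0,\Delta]$. Consequently,
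\[
 \E[\cE_\Delta+E_\Delta\chi_\infty(Z_0)\mid Z_\Delta]=\chi_\infty(Z_\Delta)\,.
\]

Take $\ell\deq c_0h^{-1/2}/8$ and
\[
 \chi\deq\int_0^\infty\theta_k(\ell s)\,E_s\iota\,\e^{s\cL^\dagger}f\dd\sigma(s)\,,\qquad b\deq(E_\Delta\e^{\Delta\cL^\dagger}-I)(\chi-\chi_\infty)\,.
\]
By \eqref{eq:trunc} at $\lambda=0$ and $\lambda=2$, we have $\norm{(\chi-\chi_\infty)_i}\lesssim3^{-k}\sqrt{\pi(H_{ii})}\,h^{3/2}$. This bounds $b$ and $\chi$. Centering $\Xi\deq\cE_\Delta+E_\Delta\chi(Z_0)$ gives \eqref{eq:decomp2}, and Lemma~\ref{lem:block} bounds $R$.

It remains to bound $\vartheta$. Continue the reversed path beyond time $\Delta$. Since the flow is non-expansive in $|\cdot|_\circ$, the Malliavin derivative of its momentum has bounded operator norm. That of its position at reversed time $s$ therefore has operator norm $O(s)$. Also $|E_s\iota v|_*\le(1+s/\Delta)|v|$, and $\ell\asymp\Delta^{-1}$. For a unit vector $v$, it follows that
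\[
 |\Phi_tv|_*\lesssim\Delta^2+\int_0^\infty\theta_k(\ell s)\,(1+s/\Delta)(s+\Delta)\,|\mathrm d\sigma|(s)\lesssim k^3\Delta^2\lesssim h^{3/4}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mid}}

Couple the initial state optimally with $Z_0^0\sim\bm\pi$, apply Lemma~\ref{lem:absorb}, and drive the algorithm by the $\widehat B^n$. By Lemma~\ref{lem:corr},
\begin{equation}\label{eq:M}
 \norm{M_n}_*^2\lesssim h^{3/2}\cdot dh^3\lesssim\Delta dh^4\,.
\end{equation}

\paragraph{The shadow.}
On block $n$, start from $A_0^n\deq Z_0^n+\chi(Z_0^n)+R_{n-1}+M_n$. Let $A_t^n$ follow the free dynamics with noise $\widehat B^n$, and receive the momentum kick $-hf(X_t^n)$ at each midpoint time $t$. By Lemma~\ref{lem:absorb}(iii),
\[
 A_t^n-Z_t^n=E_t\bigl\{\chi(Z_0^n)+(I-\Sigma_t\Sigma^{-1})(R_{n-1}+M_n)\bigr\}+\cE_t\,.
\]
The first term is $O(\sqrt{dh^3})$ in $\norm\cdot_*$. With Lemma~\ref{lem:block}, we get
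\begin{equation}\label{eq:pos}
 \norm{(A_t^n)^x-X_t^n}\lesssim\sqrt d\,h^2\,,\qquad0\le t\le\Delta\,.
\end{equation}
By \eqref{eq:decomp2}, the jump between blocks is
\begin{equation}\label{eq:jump}
 A_0^{n+1}=A_\Delta^n-b(Z_\Delta^n)+M_{n+1}\,.
\end{equation}

\paragraph{One step.}
Consider step $j$. Let $D_j$, $(x,p)$, and $D_j^+$ be the algorithm's state minus the shadow at the start of the step, just before the kick, and at the end of the step. Let $X$ be the exact position at the kick, and put
\[
 u\deq f(U_j)-f(X)\,,\qquad\cD_j\deq\ip{U_j-X}u\,,\qquad v\deq U_j-X-x\,,\qquad\mathcal S_j\deq|p|^2+\cD_j\,.
\]
Free motion for time $t$ lowers $|\cdot|_\circ^2$ by $\frac12(1-\e^{-4t})$ times the initial squared momentum. The kick changes it by $-2h\ip{x+p}u+h^2|u|^2$. Since $\ip xu=\cD_j-\ip vu$ and $|u|^2\le\cD_j$,
\begin{align}
 |D_j^+|_\circ^2&\le|D_j|_\circ^2-2h\,\{|p|^2+\ip pu+\ip xu\}+Ch^2\mathcal S_j\notag\\
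 &\le|D_j|_\circ^2-\tfrac h4\,\mathcal S_j+2h|v|^2\,.\label{eq:onestep}
\end{align}

The vector $v$ is the position error in \eqref{eq:pos} minus $\mathsf cf(\widehat X_j)$. To bound the latter, use $|f(\widehat X_j)|\le|f(X)|+|u|+|U_j-\widehat X_j|$. The last term is at most $h|p|+\mathsf c|f(\widehat X_j)|$ plus the displacement of the shadow position over half a step. By \eqref{eq:pos}, that displacement is $O(\sqrt d)$ in $L^2$. Hence $\norm{f(\widehat X_j)}^2\lesssim d+\E\mathcal S_j$, and
\begin{equation}\label{eq:v}
 \norm v^2\lesssim h^4\,(d+\E\mathcal S_j)\,.
\end{equation}
Let $\Gamma$ act on both components of the state. Since $\cD_j$ dominates both $\alpha|x+v|^2$ and $|\Gamma^{1/2}(x+v)|^2$,
\begin{equation}\label{eq:coercive}
 \alpha|D_j|_\circ^2+|\Gamma^{1/2}D_j^+|^2\lesssim\mathcal S_j+|v|^2\,.
\end{equation}

\paragraph{Accumulation.}
Inside a block, $D_{j+1}=D_j^+$. At the end of block $n$, \eqref{eq:jump} gives $D_{j+1}=D_j^++b-M_{n+1}$, and $D_j^++b$ is $\cF_{n+1}$-measurable. For any $c'\in(0,1)$, \eqref{eq:M} and Young's inequality give
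\[
 \E|D_{j+1}|_\circ^2\le\E|D_j^+|_\circ^2+c'h\,\norm{\Gamma^{1/2}D_j^+}^2+\frac C{c'h}\,\norm{\Gamma^{-1/2}b}^2+C\Delta dh^4\,.
\]
Here $h^{-1}\norm{\Gamma^{-1/2}b}^2\lesssim h^{-1}9^{-k}\tau\lesssim h\,\mathsf e$. Take $c'$ small and combine this with \eqref{eq:onestep}--\eqref{eq:coercive}. For every $j$,
\begin{equation}\label{eq:rec}
 \E|D_{j+1}|_\circ^2\le(1-c\alpha h)\,\E|D_j|_\circ^2-ch\,\E\cD_j+C\mathsf e\,\bigl(h+\Delta\,1_{\{J\text{ divides }j+1\}}\bigr)\,.
\end{equation}
Iterating gives $\alpha\,\E|D_N|_\circ^2\lesssim\e^{-cN\alpha h}\alpha\,\E|D_0|_\circ^2+\mathsf e$. Since $\E|D_0|_\circ^2\lesssim W_2^2(\mu,\bm\pi)+d$, part (a) follows from \eqref{eq:pos}.

The same bound shows that the iterates have bounded second moments. The chain is Feller, so the Krylov--Bogoliubov argument gives an invariant law in $\mathcal P_2$. Start from any such law. Summing \eqref{eq:rec} gives $\limsup_NN^{-1}\sum_{j<N}\E\cD_j\lesssim\mathsf e$. Each $U_j$ has the law of $U_0$, the corresponding $X$ has law $\pi$, and $\cD_j\ge|\Gamma^{1/2}(U_j-X)|^2$. This proves (b). \qed

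\section{Proofs of the lower bounds}\label{app:lower}

\subsection{Proof of Proposition~\ref{prop:pair}}

\paragraph{The potential.}
Put $\epsilon\deq\sqrt{2/\kappa}$ and
\[
 V(x,y)\deq\mathsf V(x/\sqrt2,\epsilon y)\,,\qquad
 \mathsf V(u,t)\deq\frac{u^2+t^2}2+aM^3\Bigl(1-\cos\frac uM\Bigr)\sin\frac tM\,.
\]
We choose $M$ large, then $a$ small, and then require $\epsilon$ and $h$ to be small. In this proof, $o(1)$ denotes a quantity of size, or $L^2$ norm, at most $C_M(a+\epsilon+h)$, while $C$ does not depend on $M$.

For small $a$ we have $\frac12I\preceq\nabla^2\mathsf V\preceq2I$, with the minimum at the origin. Thus $\Gamma\preceq H\preceq4\Gamma$ for $\Gamma\deq\operatorname{diag}(1/4,1/\kappa)$. This gives \eqref{eq:class} and $\tau\le8$.

Run the stationary chain for all integer times, and put $F_j\deq f(U_j)$. We omit the index $0$. Let $(u,t)\deq(U^x/\sqrt2,\epsilon U^y)$ and $\varpi\propto\e^{-\mathsf V}$. Proposition~\ref{prop:mid}(b) gives
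\begin{equation}\label{eq:apriori}
 W_2(\Law(u,t),\varpi)\le Ch^2\,.
\end{equation}

We record some consequences. On an extended probability space, each $F_j$ is the sum of a term bounded in $L^3$ and a term of $L^2$ norm $O(h^2)$. The same holds for $Q$, which is a standard Gaussian vector minus $h\sum_{i\ge1}\e^{-2ih}F_{-i}$. It follows from the update that $\widehat P$ and $f(\widehat X)$ are bounded in $L^2$, that $\norm{U-\widehat X}\le Ch$, and that $\norm{U-Y}\le Ch^2$. This proves the energy bound. Moreover, $F$, $f(Y)$, and $f(\widehat X)$ all equal $(u/\sqrt2,0)+o(1)$. We also have $\E u^2=1+o(1)$ and, uniformly, $H=\operatorname{diag}(1/2,0)+o(1)$.

\paragraph{Two stationarity identities.}
Put $\bar Q_j\deq Q_j-\frac h2F_j$. Between successive kicks, $Y+Q/2$ changes by $-\frac h2F$ plus an independent $\mathsf N(0,hI_2)$ vector. Stationarity of its first two moments gives
\begin{equation}\label{eq:virial}
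 \E F=0\,,\qquad\E\ip{Y+\tfrac12\bar Q}F=2\,.
\end{equation}

Next we use $\E V(Y_1)=\E V(Y_0)$. Let $(\xi^x,\xi^p)$ be the free noise between the two kicks. Then
\[
 Y_1-Y_0=a_h\,(\bar Q_0-\tfrac h2F_0)+\xi^x=a_h\e^{2h}\,(\bar Q_1+\tfrac h2F_1)+\xi^x-a_h\e^{2h}\xi^p\,.
\]
The trapezoidal formula for $V(Y_1)-V(Y_0)$ is exact for the quadratic part of $V$. Its error is therefore at most $C_Ma\min\{|Y_1-Y_0|^3,|Y_1-Y_0|^2\}$. By the decomposition of $Q$ and $F$ above, this has expectation $o(h^3)$. Hence
\[
 \E\ip{f(Y_0)+f(Y_1)}{Y_1-Y_0}=o(h^3)\,.
\]
Pair $f(Y_0)$ with the first expression for $Y_1-Y_0$, and $f(Y_1)$ with the second. In each coordinate,
\[
 \operatorname{Cov}(\xi^x,\xi^x-a_h\e^{2h}\xi^p)=\tfrac43h^3-2h^3+O(h^4)\,.
\]
Gaussian integration by parts then gives
\[
 \sinh(2h)\,\E\ip{f(Y)}{\bar Q}+h^3\,\E\ip{f(Y)}F-\tfrac23h^3\,\E\tr H(Y)=o(h^3)\,.
\]
The last two expectations are both $\frac12+o(1)$. So $\E\ip{f(Y)}{\bar Q}=-h^2/12+o(h^2)$. The same holds for $\E\ip F{\bar Q}$, because $F-f(Y)=-\mathsf c\,\{\frac12f(Y)+o(1)\}$. Substituting in \eqref{eq:virial},
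\begin{equation}\label{eq:virial2}
 \E\ip UF=2+\frac{h^2}{24}-\frac{\mathsf c}2+o(h^2)\,.
\end{equation}
The deviation from $2$ has leading term $-h^2/48$ for exponential midpoint and $h^2/24$ for UBU.

\paragraph{The bias reaches the weak coordinate.}
Write $\mathsf b(\varphi)\deq\E\varphi(u,t)-\varpi(\varphi)$. We have $\ip UF=u\,\partial_u\mathsf V+t\,\partial_t\mathsf V$, whose mean under $\varpi$ is $2$. This function is $u^2+t^2$ plus a term with gradient at most $C_Ma\,(1+|u|+|t|)$. By \eqref{eq:apriori} and \eqref{eq:virial2},
\begin{equation}\label{eq:sum}
 |\mathsf b(u^2)+\mathsf b(t^2)|\ge h^2/50\,.
\end{equation}

Also $\partial_t\mathsf V=t+a\,(u^2/2+\varrho)$, where $|\nabla\varrho|\le C(|u|+|t|)^3/M^2$ and $|\nabla^2\varrho|\le C$. By \eqref{eq:apriori}, $|\mathsf b(\varrho)|\le Ch^2(M^{-2}+h^2)$. This is at most $h^2/400$ for large $M$ and small $h$. Since $\E F=0$ gives $\mathsf b(\partial_t\mathsf V)=0$, we get
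\[
 \mathsf b(t)=-a\,\{\mathsf b(u^2)/2+\mathsf b(\varrho)\}\,.
\]
By \eqref{eq:sum}, either $|\mathsf b(t^2)|\ge h^2/100$ or $|\mathsf b(t)|\ge ah^2/400$.

It remains to pass from the query point to the iterate. Since $\E F=0$, we have $\E\widehat P=0$ and $\E\widehat X=\E Y$. Let $(y_s,q_s)$, $0\le s\le h$, be the weak coordinate and its momentum between two kicks, and let $m(s)\deq\E y_s^2$. Then $m''=2\,\E q_s^2-2m'$ and $m(0)=m(h)$. So $m'$ vanishes somewhere, $|m'|\le Ch$, and $|m(h/2)-m(0)|\le Ch^2$. Together with $\norm{U-Y}\le Ch^2$, this shows that the first two moments of $\epsilon\widehat X^y$ differ from those of $t$ by $O(\epsilon h^2)$.

For $\epsilon$ small compared with $a$, one of these two moments is therefore wrong by at least $ah^2/800$. The distance $W_2$ dominates differences of means and of $L^2$ norms. Hence $\epsilon\,W_2(\Law(\widehat X),\pi)\ge cah^2$. The constants $M$ and $a$ are universal, and $\epsilon^2=2\alpha$. \qed

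\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Stationary bias.}
For the underdamped methods, take $\lfloor(d-1)/2\rfloor$ independent copies of the pair in Proposition~\ref{prop:pair}, each with an invariant law from Proposition~\ref{prop:mid}(b). Since $W_2^2$ is additive over products, these coordinates have $\alpha W_2^2\gtrsim dh^4$ and energy $O(d)$.

For Heun, we use two constructions from \cite{CCLZ}, in dimension $d-1$.
\begin{itemize}
\item Proposition~5.1 there gives a potential with Hessian between $\frac34I$ and $\frac54I$ and with $W_2^2(\widehat\pi_h,\pi)\gtrsim dh^3$. After rescaling, it satisfies \eqref{eq:class} for $\kappa\ge\kappa_0$.
\item The proof of Theorem~5.2 there (Appendix~C.2) gives a potential satisfying \eqref{eq:class} with $\alpha W_2^2(\widehat\pi_h,\pi)\gtrsim\min\{d^2h^4,dh^3\}$.
\end{itemize}
In both cases the invariant law has energy $O(d)$; see \cite[Appendices~C.2 and~D.7]{CCLZ}. The better of the two gives $\alpha W_2^2\gtrsim\mathsf B_h$.

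In every case, give each of the remaining one or two coordinates the potential $\alpha x^2/2$. This proves the stationary bounds.

\paragraph{Iteration count.}
Start the biased coordinates at their invariant law. Start each remaining coordinate at $\sqrt\kappa$, with zero momentum. The initial energy is $O(d)$, and the bias is present at every step.

The mean of a remaining coordinate is multiplied by at least $1-2\alpha h$ in each step. For Heun, the factor is $1-\alpha h+\alpha^2h^2/2$. For the other methods, suppose that the mean $(x,p)$ satisfies $x>0$ and $-\alpha x\le p\le0$. The mean query point then lies in $[0,x]$. For $\alpha,h\le1/4$, the update gives
\[
 x^+\ge(1-2\alpha h)\,x\,,\qquad0\ge p^+\ge-\alpha\,(\e^{-2h}+h)\,x\ge-\alpha x^+\,,
\]
so the claim follows by induction.

Accuracy \eqref{eq:goal} thus requires $N\gtrsim\kappa h^{-1}\log(1/\varepsilon)$. It also requires $\mathsf B_h\lesssim\varepsilon^2$ for Heun and $dh^4\lesssim\varepsilon^2$ for the other methods. These conditions give $\kappa/h\gtrsim\mathsf N_{\rm Heun}$ and $\kappa/h\gtrsim\mathsf N_{\rm mid}$, respectively. \qed

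\end{document}
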